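\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Det}{det}

\title{List-decoding Random Reed-Solomon Codes\\ over Fields of Every Size}
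\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Gopi and Makam proved that generic Reed-Solomon codes meet the generalized Singleton bound for list-decoding. We prove a version of their theorem for every field size $q\ge n$. A long random Reed-Solomon code of rate $R$ over $\F_q$ is list decodable from radius $\frac12(1+\sqrt{1-n/q})(1-R)-\eps$ with list size $O(1/\eps)$. The same holds for a random puncturing of any Reed-Solomon code of length $q$, and in this generality the radius is exact for infinitely many ratios $n/q$.

We also show that, over every finite field, no choice of evaluation points is asymptotically closer to the generalized Singleton bound than a random one, up to an arbitrarily small loss of rate. Finally, for list size $L$, fields of size $O(Ln)+2^{O_L(1/\eps)}$ suffice to get $\eps$-close to that bound. Earlier bounds multiplied the two terms. Their sum matches the known lower bounds for fixed $L$ and $R$.
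\end{abstract}

\tableofcontents

\section{Introduction}

For a set $S$ of $n$ field elements, the Reed-Solomon code $\RS(S,k)$ consists of the evaluations on $S$ of all polynomials of degree less than $k$. Its rate is $R=k/n$. Its distance is optimal whatever $S$ is, but its behavior beyond half the distance depends on both $S$ and the field.

\begin{definition}
A code of length $n$ is \emph{$(\rho,L)$-list decodable} if no word is within distance $\rho n$ of more than $L$ codewords. It is \emph{$(\rho,L)$-average-radius list-decodable} if the average distance from any word to any $L+1$ distinct codewords exceeds $\rho n$.
\end{definition}

The second property implies the first. The generalized Singleton bound \cite{ST} says that $\rho\le\frac{L}{L+1}(1-R)+o(1)$. As $L$ grows, this approaches the list-decoding capacity $1-R$.

\subsection{List-decoding Random Reed-Solomon Codes}

Brakensiek, Gopi and Makam \cite{BGM} showed that radius $\frac L{L+1}(1-R)$ is attained by generic evaluation points, and hence by random points of an exponentially large field. Later work came close to this radius whenever $q/n$ is a large enough constant. That constant has to grow as one approaches capacity, which leaves a basic question.

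\begin{question}
How well can a random Reed-Solomon code be list decoded over a field of a given size, such as $q=2n$? Could other evaluation points do better?
\end{question}

Our first theorem gives a radius for every ratio $\gamma=n/q\in(0,1]$. Put
\[
\rho_\gamma(R)=\begin{cases}
1-\sqrt{\gamma R}&\text{if } R\le \frac{1-\sqrt{1-\gamma}}{1+\sqrt{1-\gamma}},\\[1mm]
\frac{1+\sqrt{1-\gamma}}{2}\,(1-R)&\text{otherwise.}
\end{cases}
\]
The second expression is a tangent line of the first, so it is a lower bound on $\rho_\gamma$ at all rates. For $\gamma=1$ we get the Johnson radius, and as $\gamma\to0$ we get capacity. Throughout, $C$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{thm:radius}
Let $L\ge2$, $\eps\in(0,1)$ and $n\ge 2^{(L/\eps)^C}$. Let $T$ be a finite subset of any field, let $S\subseteq T$ be a uniformly random set of size $n$, and let $\gamma=n/|T|$. With probability at least $1-\exp(-(\eps/L)^Cn)$, the code $\RS(S,k)$ is $\big(\frac L{L+1}\rho_\gamma(R+\eps),L\big)$-average-radius list-decodable.
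\end{theorem}

Taking $T=\F_q$ gives a random Reed-Solomon code. Theorem~\ref{thm:radius} follows from a finer trade-off for each list size.

\begin{definition}
For $\gamma>0$, let $\Psi=\Psi_{L,\gamma}$ be the largest convex function on $[0,1]$ such that
\[
\Psi\Big(\frac{s-1}{L}\Big)\le\frac{s-1}{L}\cdot\min\Big\{1,\frac{s}{\gamma(L+1)}\Big\}\qquad\text{for }s=1,\dots,L+1 .
\]
\end{definition}

Note that $\Psi$ is nondecreasing and $0\le\Psi(\sigma)\le\sigma$. If $\gamma\le\frac2{L+1}$, then $\Psi(\sigma)=\sigma$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $L\ge2$, $\gamma>0$, $\eps,\eta\in(0,1)$ and $n\ge2^{(L/\eta)^C/\eps}$. Let $T$ be a finite subset of any field with $|T|\ge\max\{n,(1+\eta)n/\gamma\}$, and let $S\subseteq T$ be a uniformly random set of size $n$. With probability at least $1-\exp(-(\eta/L)^C\eps n)$, the following holds for all $k$ and all $\sigma\in[0,1]$. If $k/n\le\Psi_{L,\gamma}(\sigma)-\eps$, then $\RS(S,k)$ is $\big(\frac L{L+1}(1-\sigma),L\big)$-average-radius list-decodable.
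\end{theorem}

Neither curve can be improved in the following ranges. Part (b) covers the whole range $2/3\le\gamma\le1$ below the generalized Singleton bound when $L=2$.

\begin{proposition}\label{prop:tight}
Fix $R\in(0,1)$. In each case below there are arbitrarily large subsets $T$ of finite fields, with $n=\lfloor\gamma|T|\rfloor$ and $k=(R+o(1))n$, such that the conclusion holds with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] If $\gamma=(2q_0-1)/q_0^2$ for a prime power $q_0$, and $R\ge1/(2q_0-1)$, then $\RS(S,k)$ has $\Omega(n)$ codewords in a ball of radius $(\rho_\gamma(R)+o(1))n$.
\item[(b)] If $\frac2{L+1}\le\gamma\le\frac{4L-2}{L(L+1)}$ and $R=\Psi_{L,\gamma}(\sigma)$, then $\RS(S,k)$ is not $\big(\frac L{L+1}(1-\sigma)+o(1),L\big)$-average-radius list-decodable.
\end{enumerate}
\end{proposition}

The length required in Theorem~\ref{thm:main} is only singly exponential in $1/\eps$. This yields an additive field size bound that is valid at every length.

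\begin{corollary}\label{cor:additive}
Let $L\ge2$, $\eps,\eta\in(0,1)$ and
\[
q\ge(1+\eta)\frac{L+1}{2}\,n+2^{(L/\eta)^{2C}/\eps}.
\]
Then a random $[n,k]$-Reed-Solomon code over $\F_q$ is $\big(\frac L{L+1}(1-R-\eps),L\big)$-average-radius list-decodable with probability at least $1-\exp(-(\eta/L)^C\eps n)$.
\end{corollary}

A Reed-Solomon code needs $q\ge n$. For fixed $L\ge2$ and $R\in(0,1)$, any code with these parameters and length at least a large constant times $1/\eps$ needs $q\ge2^{\Omega_{L,R}(1/\eps)}$ \cite{AGL}. So the optimal field size is $\Theta_L(n)+2^{\Theta_{L,R}(1/\eps)}$. In particular, for $(L+1)n\le q\le n^{O(1)}$, a random Reed-Solomon code misses the generalized Singleton bound by $\Theta(1/\log n)$.

\subsubsection{Previous Work}

Guo and Zhang \cite{GZ} reduced the field size in \cite{BGM} to quadratic, and Alrabiah, Guruswami and Li reduced it to linear (see the joint version \cite{AGGLZ}). Over prime fields, all Reed-Solomon codes are now known to reach capacity with polynomial list size \cite{BCPZZ,Jer,HKS}. Constant list size can fail there, and in small characteristic even polynomial list size can fail just past the Johnson radius \cite{AGG}.

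The closest work is that of Yuan and Zhu \cite{YZ}. For primes $q>\frac{L+1}2n+1$, they show that progressions give explicit codes approaching the generalized Singleton bound as $n\to\infty$. The constant $\frac{L+1}2$ in Corollary~\ref{cor:additive} thus already appears in their work. Our contributions are the range of field sizes below it, the optimal rate of convergence, and Theorem~\ref{thm:optimal} below, all in every characteristic.

For example, let $R=1/2$ and $q\approx2n$. The Johnson radius is about $0.293$, the condition of \cite{YZ} allows radius $0.375$, and $\rho_{1/2}(1/2)\approx0.427$. To get within $\eps$ of capacity with constant list size, we need $q\sim(1-R)n/(4\eps)$ as $\eps\to0$, half of what \cite{YZ} requires. Our codes are not explicit.

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
&Radius for list size $L$&Field size $q$\\\hline
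\cite{BGM}&$\frac L{L+1}(1-R)$&$2^{O(Ln)}$\\\hline
\cite{GZ}&$\frac L{L+1}(1-R-\eps)$&$O_{L,\eps}(n^2)$\\\hline
\cite{AGGLZ}&$\frac L{L+1}(1-R-\eps)$&$n+k\cdot2^{10L/\eps}$\\\hline
\cite{YZ}&$\frac L{L+1}(1-R)-o(1)$&prime, above $\frac{L+1}2n+1$\\\hline
Corollary~\ref{cor:additive}&$\frac L{L+1}(1-R-\eps)$&$(1+\eta)\frac{L+1}2n+2^{O_{L,\eta}(1/\eps)}$\\\hline
Theorem~\ref{thm:radius}&$\frac L{L+1}\rho_{n/q}(R)-o(1)$&every $q\ge n$\\\hline
\end{tabular}
\caption{Reed-Solomon codes with constant list size.}
\end{table}

\subsection{Random Evaluation Points Are Optimal}

Over a small field the best achievable radius may depend on the arithmetic of the field. Whatever it is, random points essentially achieve it. Part (a) of the next theorem measures closeness to the generalized Singleton bound, by relaxing the LD-MDS$(\le L)$ property studied in \cite{BGM}. Part (b) concerns the radius achievable with constant list size.

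\begin{theorem}\label{thm:optimal}
Fix $L\ge2$ and $\eps\in(0,1)$. Let $n$ be sufficiently large, let $q\ge n$ be any prime power, and let $S\subseteq\F_q$ be a uniformly random set of size $n$. With probability $1-\exp(-\Omega_{L,\eps}(n))$, the following hold for every $S'\subseteq\F_q$ of size $n$ and all $k,k'$ with $k+\eps n\le k'\le n$.
\begin{enumerate}
\item[(a)] If $\RS(S',k')$ is $\big(\frac\ell{\ell+1}(1-\sigma),\ell\big)$-average-radius list-decodable for all $1\le\ell\le L$, then so is $\RS(S,k)$.
\item[(b)] If $\RS(S',k')$ is $(\rho,L)$-list decodable and $\rho\le1-k'/n-\eps$, then $\RS(S,k)$ is $(\rho,L^{1/\eps})$-list decodable.
\end{enumerate}
\end{theorem}

\subsection{Proof Overview}

We work in the framework of Yuan and Zhu \cite{YZ}. A densest sublist of a bad list defines a module of polynomial vectors, and a reduced basis of this module has a large gap in its degrees. The vectors before the gap span a subspace $U$. Some minor of $U$ must then have too many of its roots in $S$. We add three ingredients.

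\paragraph{A rank inequality for every $\gamma$.} The Rank Loss Lemma of \cite{YZ} corresponds to $\gamma=\frac2{L+1}$. We obtain the whole curve $\Psi$ by breaking $U$ into pieces to which the matroid base polytope applies.

\paragraph{Few root sets.} We show that all possible subspaces $U$ together produce only subexponentially many root sets in $T$. A random $S$ therefore meets each root set in about the expected proportion. The proof uses the hidden-derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}, which \cite{YZ} extended to vectors. A single differential equation says little in small characteristic. We show that the interpolant vanishes with nearly maximal multiplicity, and this determines almost all Taylor coefficients of $U$ from the remaining ones.

\paragraph{Moving points to generic position.} Before counting, we replace as many evaluation points as possible by indeterminates. The count then scales with the degree of $U$ rather than with $n$, which gives the optimal dependence on $\eps$.

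\subsection{Open Questions}

We do not prove that $\Psi$ is tight for all parameters, and particular fields may do better. Also, the exponent in Corollary~\ref{cor:additive} is optimal only for fixed $L$.

\begin{question}
Do fields of size $O(n/\eps)+2^{O(1/\eps)}$ suffice for all $L$, with absolute constants? Over prime fields, is $q=O(n)$ enough to achieve capacity with constant list size?
\end{question}

\subsection*{Notation}

We write $[t]=\{1,\dots,t\}$ and $a_+=\max\{a,0\}$. We let $\Omega$ be an algebraically closed field and $K=\Omega(X)$. For $f\in K$, the Hasse derivatives are defined by $f(X+Z)=\sum_jf^{(j)}Z^j$. For a finite set $A\subseteq\Omega$, put $\Lambda_A=\prod_{x\in A}(X-x)$. Constants in $O(\cdot)$ are absolute unless subscripted.

Varieties are irreducible and defined over $\overline K$. We use the following standard degree bounds \cite{Hei}. The components of a set defined by equations of degree at most $W$ in $M$ variables have total degree at most $W^M$. Degrees multiply under products. The closure of the image of $V$ under a polynomial map of degree at most $r$ has degree at most $r^{\dim V}\deg V$. A proper subvariety $V$ of affine space lies in a hypersurface of degree at most $\deg V$.

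\subsection*{Organization}

Section~\ref{sec:patterns} proves the rank inequality and Section~\ref{sec:count} counts root sets. Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main} and its consequences. Section~\ref{sec:opt} proves Theorem~\ref{thm:optimal} and Proposition~\ref{prop:tight}.

\section{Agreement Patterns}\label{sec:patterns}

Let $2\le t\le L+1$ and $N=t-1$. A \emph{pattern} is a finite set of points $x\in\Omega$, each carrying an \emph{edge} $e_x\subseteq[t]$. Polynomials $f_1,\dots,f_t$ and a word $y$ give the pattern $e_x=\{i:f_i(x)=y_x\}$. For $A\subseteq[t]$ put
\[
w(A)=\sum_x(|e_x\cap A|-1)_+ .
\]
The pattern is \emph{uniform of density $\omega$} if $w(A)\le\omega(|A|-1)$ for all nonempty $A$, with equality for $A=[t]$. Restricting any pattern to a set $A$ that maximizes $w(A)/(|A|-1)$ makes it uniform.

We identify $K^N$ with the functions $[t]\to K$ modulo constant functions, normalized by $f_t=0$. The \emph{lattice} of a pattern is the $\Omega[X]$-module
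\[
\cE=\{f\in\Omega[X]^N: f_i(x)=f_j(x)\text{ for all }x\text{ and all }i,j\in e_x\}.
\]

\subsection{Reduced Bases}

Every submodule of $\Omega[X]^N$ has a \emph{reduced basis} $v_1,v_2,\dots$, meaning that $\deg\sum_ac_av_a=\max_a(\deg c_a+\deg v_a)$ for all polynomials $c_a$ \cite{For}. The sum of the $\deg v_a$ is the \emph{degree} of the module. It equals the largest degree of a maximal minor of any basis.

Let $\lambda_1\le\dots\le\lambda_N$ be the degrees in a reduced basis of $\cE$, and let $U_r$ be the $K$-span of its first $r$ vectors. Then $\lambda_a$ is the least $\lambda$ for which the vectors of degree at most $\lambda$ span at least $a$ dimensions over $K$. If $\cE$ arises from $\cE'$ by adding a point $x$ to the pattern, then
\begin{equation}\label{eq:onepoint}
(X-x)\cE'\subseteq\cE\subseteq\cE',
\end{equation}
so each $\lambda_a$ increases by $0$ or $1$.

Let $U\subseteq K^N$ be a subspace of dimension $r$. Its \emph{height} $h(U)$ is the degree of $U\cap\Omega[X]^N$. A basis matrix of this module has rank $r$ at every $x\in\Omega$. Let $p_1,\dots,p_N\in\Omega[X]^r$ be its rows, and let $p_t=0$. Define $\rk(e)$ and $\rk_x(e)$ to be the dimensions of the affine spans of $\{p_i\}_{i\in e}$ over $K$ and of $\{p_i(x)\}_{i\in e}$ over $\Omega$. Both are $0$ for $e=\emptyset$. By the Chinese remainder theorem, $U\cap\cE$ has codimension $\sum_x\rk_x(e_x)$ in $U\cap\Omega[X]^N$. Hence
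\begin{equation}\label{eq:degree}
\lambda_1+\dots+\lambda_r\le\deg(U\cap\cE)=h(U)+\sum_x\rk_x(e_x),
\end{equation}
with equality if $U=U_r$. In particular $\lambda_1+\dots+\lambda_N=w([t])$.

For a list $B$ of $r$ pairs from $[t]$, let $\Det_B=\det(p_i-p_j)_{(i,j)\in B}$. This polynomial has degree at most $h(U)$. If it is nonzero, we call $B$ a \emph{frame} of $U$ and put
\[
o_x(U,B)=\min\{r,\ord_x\Det_B\},\qquad\text{so that}\qquad\sum_{x\in\Omega}o_x(U,B)\le h(U).
\]
By basis extension, $\rk_x(e)$ is the largest number of pairs inside $e$ in a frame with $\Det_B(x)\ne0$, and $\rk(e)$ is the largest number in any frame. So $\rk_x(e)\le\rk(e)$, and for each $e$ the inequality is strict for at most $h(U)$ points. We call $x$ \emph{special} for $U$ if it is strict for some $e$. There are at most $2^{L+1}h(U)$ special points.

\subsection{A Rank Inequality}

\begin{proposition}\label{prop:rank}
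Consider a uniform pattern of density $\omega$ with $n$ points, and a subspace $U$ of dimension $r\ge1$. Then $\sum_x\rk(e_x)\ge r\omega$. Moreover, for every $\gamma>0$, some frame $B$ of $U$ satisfies
\[
\sum_x\Big(\rk_x(e_x)+\frac1\gamma\,o_x(U,B)\Big)\ge rn\,\Psi_{L,\gamma}(\omega/n),
\]
where the sums are over the points of the pattern.
\end{proposition}

A \emph{merge sequence} starts with the partition of $[t]$ into singletons and ends with a single block. Step $j$ merges a set $I_j$ of $t_j\ge2$ current blocks. Let $U^j$ consist of the vectors of $U$ that are constant on each block after step $j$, so $U^0=U$. For $I\subseteq I_j$, let $r_j(I)$ be the codimension in $U^{j-1}$ of the vectors that are constant on $\bigcup I$. Put $r_j=r_j(I_j)$, so $\sum_jr_j=r$. The sequence is \emph{even} if
\[
r_j(I)\ge r_j\,\frac{|I|-1}{t_j-1}\qquad\text{for all $j$ and all nonempty }I\subseteq I_j .
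\]
Let $I_j(e)$ be the set of blocks of $I_j$ that meet $e$, and put
\[
\sigma_j(e)=\frac{(|I_j(e)|-1)_+}{t_j-1},\qquad\val(e)=\sum_jr_j\sigma_j(e).
\]

Choose the basis of $U\cap\Omega[X]^N$ in groups, so that the groups after the $j$th form a basis of $U^j\cap\Omega[X]^N$. Group $j$ has $r_j$ vectors, and they are constant on each block $P\in I_j$. Let $p^j_P\in\Omega[X]^{r_j}$ list their values there. Then $r_j(I)$ is the affine dimension of $\{p^j_P\}_{P\in I}$. If $i,i'\in\bigcup I_j$, then $p_i-p_{i'}$ vanishes on all groups after the $j$th. This block triangular structure gives, for an even sequence,
\begin{equation}\label{eq:triangular}
\rk(e)\ge\sum_jr_j(I_j(e))\ge\val(e),\qquad\rk_x(e)\ge\sum_j\rk^j_x(e),
\end{equation}
where $\rk_x^j(e)$ is the affine dimension of $\{p_P^j(x)\}_{P\in I_j(e)}$.

\begin{lemma}\label{lem:merge}
For every uniform pattern of density $\omega$ and every $U$, some even merge sequence satisfies $\sum_x\val(e_x)\ge r\omega$.
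\end{lemma}
\begin{proof}
We allow nonnegative real multiplicities on the edges, and induct on $t$. If merging everything in one step is even, then $\sum_x\val(e_x)=r\,w([t])/(t-1)=r\omega$. This covers $t=2$.

Otherwise some $A$ with $2\le|A|<t$ has $\rk(A)<r\frac{|A|-1}{t-1}$. Add the edge $A$ with multiplicity $\theta\ge0$. Let $w_\theta$ be the new function $w$, and put $\omega_\theta=\omega+\theta\frac{|A|-1}{t-1}$. The quantity $w_\theta(A)-\omega_\theta(|A|-1)$ tends to infinity with $\theta$. So there is a least $\theta$ at which some $F$ with $2\le|F|<t$ has $w_\theta(F)=\omega_\theta(|F|-1)$. At this $\theta$ the pattern is still uniform.

Its restriction to $F$ is uniform of density $\omega_\theta$. So is the pattern obtained by contracting $F$ to one vertex, because a set $A'\supseteq F$ contracts to a set of weight $w_\theta(A')-w_\theta(F)$. Apply the induction hypothesis to the restriction of $U$ to $F$, and then to the vectors of $U$ that are constant on $F$, viewed on the contracted vertex set. These two spaces have total dimension $r$. The two sequences concatenate to an even sequence for $U$, with
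\[
\sum_x\val(e_x)+\theta\val(A)\ge r\omega_\theta .
\]
By \eqref{eq:triangular}, $\theta\val(A)\le\theta\rk(A)\le r(\omega_\theta-\omega)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:urn}
If $2\le t\le L+1$, $1\le s\le t$ and $\sigma=\frac{s-1}{t-1}$, then $\Psi_{L,\gamma}(\sigma)\le\sigma\min\{1,\frac s{\gamma t}\}$.
\end{lemma}
\begin{proof}
Move from $(s,t)$ to $(s+1,t+1)$ with probability $\frac{s-1}{t-1}$, and to $(s,t+1)$ otherwise. This preserves the expectations of $\frac{s-1}{t-1}$ and of $\frac{s(s-1)}{t(t-1)}$. Repeat until $t=L+1$, and apply Jensen's inequality and the definition of $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Take the sequence from Lemma~\ref{lem:merge}. The first claim follows from \eqref{eq:triangular}.

For each $j$ choose a root $P\in I_j$ uniformly at random. By evenness, any $a$ of the $t_j-1$ vectors $p_{P'}^j-p^j_P$ with $P'\ne P$ have rank at least $ar_j/(t_j-1)$. By Edmonds' description of the matroid base polytope \cite{Edm}, there is a random basis among these vectors that contains each of them with probability $r_j/(t_j-1)$. Let $M_j$ be the $r_j\times r_j$ matrix of this basis. Choosing representatives of the blocks gives a random frame $B$ with $\Det_B=\pm\prod_j\det M_j$. Hence $o_x(U,B)\ge\sum_j\operatorname{corank}M_j(x)$.

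Fix $x$, and write $e=e_x$ and $s=|I_j(e)|$. With probability $s/t_j$ the root lies in $I_j(e)$. Given such a root, the expected number of rows of $M_j$ that come from $I_j(e)$ is $r_j\sigma_j(e)$. These rows have rank at most $\rk_x^j(e)$ at $x$. Therefore
\begin{align*}
\rk_x^j(e)+\frac1\gamma\,\E\operatorname{corank}M_j(x)
&\ge\rk_x^j(e)+\frac s{\gamma t_j}\big(r_j\sigma_j(e)-\rk_x^j(e)\big)_+\\
&\ge r_j\sigma_j(e)\min\Big\{1,\frac s{\gamma t_j}\Big\}\ \ge\ r_j\Psi(\sigma_j(e)),
\end{align*}
by Lemma~\ref{lem:urn}. Sum over $j$ and $x$. By \eqref{eq:triangular} and Jensen's inequality, the expectation of the sum in the proposition is at least $rn\Psi\big(\frac1{rn}\sum_x\val(e_x)\big)\ge rn\Psi(\omega/n)$.
\end{proof}

\section{Counting Root Sets}\label{sec:count}

This section shows that subspaces cut off by a large gap in the degrees have few root sets.

\begin{theorem}\label{thm:count}
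There is an absolute constant $C_1$ with the following property. Let $T\subseteq\Omega$ be finite, $1\le r<N\le L$ and $\zeta\in(0,1)$. Let $g>0$ and let $\Delta,h$ be integers such that
\[
g/L\le\Delta\le|T|,\qquad2^{-L-1}\Delta\le h\le L|T|,\qquad\ln g\ge(L/\zeta)^{C_1}|T|/g .
\]
Fix a \emph{base pattern} with no points in $T$, whose degrees satisfy $\lambda^0_N-\lambda_1^0\le L\Delta$. Fix also a list $B$ of $r$ pairs. Consider all extensions of the base pattern by $\Delta$ points of $T$, with arbitrary edges, for which $\lambda_{r+1}-\lambda_r\ge g$. Let $\cU$ be the set of resulting spaces $U_r$ that have height at most $h$ and have $B$ as a frame. Then $(o_x(U,B))_{x\in T}$ takes at most $\exp(\zeta h)$ values as $U$ ranges over $\cU$.
\end{theorem}

We may assume that $\cU\neq\emptyset$. After a constant change of coordinates, the differences listed in $B$ are the first $r$ coordinates of $K^N$. Each $U\in\cU$ is then the graph of a matrix $\Phi_U\in K^{(N-r)\times r}$. For a large absolute constant $C_2$, set
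\[
\Theta=(L/\zeta)^{C_2},\quad u=\frac\Delta{|T|},\quad\tau=\frac{u^{1/4}}{\sqrt\Theta},\quad d=\big\lceil\ee^{\Theta|T|/g}\big\rceil,\quad H=\sum_{j=1}^d\frac1j\ge\frac{\Theta|T|}g .
\]

\subsection{The Interpolation Space}

We use variables $Y_{a,j}$ of weight $j+1$, for $a\in[N]$ and $0\le j<d$. Let $b=Nd(d+1)/2$ be the sum of their weights, and put
\[
W=Ndb,\qquad D=\lfloor bH\rfloor,\qquad\beta=3Nb .
\]
Let $\cM$ be the set of monomials of weight at most $W$. For $m\in\cM$ with exponents $m_{a,j}$, let $\deg_am=\sum_jm_{a,j}$ and
\[
\dev(m)=W-\wt(m)+\sum_a|\deg_am-D|,\qquad\low(m)=\sum_{(a,j):\ m_{a,j}+1\le\tau b/(j+1)}\frac1{j+1}.
\]

\begin{lemma}\label{lem:monomials}
For uniform $m\in\cM$ we have $\E\,\ee^{\dev(m)/\beta}\le9$ and $\E\low(m)\le3\tau NH$.
\end{lemma}
\begin{proof}
Let $M=Nd$, and let $v$ be uniform in the real simplex $\{v\ge0:\sum(j+1)v_{a,j}\le W+b\}$. The cubes $m+[0,1)^M$ for $m\in\cM$ lie in this simplex and cover its dilate by $M/(M+1)$. So $\lfloor v\rfloor\in\cM$ with probability at least $1/\ee$, and on this event $m=\lfloor v\rfloor$ is uniform.

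Put $\xi_{a,j}=(j+1)v_{a,j}/b$ and $\xi_0=M+1-\sum\xi_{a,j}$. Since $Nd\le b$,
\[
\frac{\dev(m)}b\le(1+\xi_0)+\sum_{a=1}^N\Big|\sum_j\frac{\xi_{a,j}-1}{j+1}\Big| .
\]
The vector $\xi$ is obtained by scaling a vector $\chi$ of $M+1$ independent unit exponentials to have sum $M+1$, and $\E[\chi\mid\xi]=\xi$. So replacing $\xi$ by $\chi$ can only increase the expectation of a convex function. Also $\E\,\ee^{\theta(\chi_0-1)}\le\ee^{\theta^2}$ for $|\theta|\le\frac12$. It follows that each of the $N+1$ terms $A$ on the right has $\E\,\ee^{A/2}\le\max\{2\sqrt\ee,2\ee^{\pi^2/24}\}=2\sqrt\ee$. As $\beta\ge2(N+1)b$, convexity gives $\E\,\ee^{\dev(m)/\beta}\le\ee\cdot2\sqrt\ee<9$.

A pair $(a,j)$ contributes to $\low(m)$ only if $\xi_{a,j}<\tau$. The density of $\xi_{a,j}$ is at most $1$, so $\E\low(m)\le\ee\tau NH$.
\end{proof}

Call $m$ \emph{balanced} if $\dev(m)\le5\beta$, and \emph{good} if in addition $\low(m)\le12\tau NH$. By Markov's inequality, at least $\frac{15}{16}$ of the monomials are balanced and at least $\frac{11}{16}$ are good.

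\subsection{An Interpolant with High Multiplicity}

View the variables as a vector $Y$ with entries $\sum_jY_{a,j}Z^j$, taken modulo $Z^d$. For $G\in\mathrm{GL}_N(K)$ and $Q\in K[Y]$, define $Q^G(Y)=Q(G(X+Z)Y)$. This operation is $K$-linear, preserves total degree, and does not increase weight. It satisfies $Q^{GG'}=(Q^G)^{G'}$.

\begin{lemma}\label{lem:interp}
There are a number $E$ with $b\le E=O(L^2\tau^2bH)$ and a nonzero $Q\in K[Y]$, supported on good monomials, with the following property. For all $U\in\cU$ and all $v\in(K[Z]/Z^d)^r$, the polynomial $Q$ has multiplicity at least $(N-r)D+5\beta-E$ at the point $(v,\Phi_U(X+Z)v)$.
\end{lemma}
\begin{proof}
Put $s=\lceil\beta\ln(2^{L+1}/u)\rceil$, $A=36\beta\Delta$ and $\Gamma=(L+1)\Delta$. Let the columns of $G_0$ be a reduced basis for the base pattern. The matrix $G_0(x)$ is invertible for $x\in T$. We first look for polynomials $P$ supported on balanced monomials, with coefficients in $\Omega[X]$ of degree less than $A$.

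\emph{Local conditions.} Fix $x\in T$ and an edge $e$, and let $c=(|e|-1)_+$. Choose a constant invertible matrix whose first $N-c$ columns are mapped by $G_0(x)$ to vectors constant on $e$. Multiply its last $c$ columns by $X-x$ to get $G_{x,e}$. We require that every coefficient of $P^{G_{x,e}}$ vanish at $x$ to order at least $cD-s$.

The constant matrix preserves weights. The column scaling substitutes $(X-x)Y_{a,j}+Y_{a,j-1}$ for $Y_{a,j}$ when $a>N-c$, where $Y_{a,-1}=0$. Each such factor either supplies $X-x$ or lowers the weight by one. So the coefficient of $m$ automatically vanishes to order at least
\[
\sum_{a>N-c}\deg_am-(W-\wt(m))\ge cD-\dev(m).
\]
The requirement therefore amounts to at most $\sum_m(\dev(m)-s)_+\le9\beta\ee^{-s/\beta}|\cM|$ linear conditions over $\Omega$. Over all $x$ and $e$ there are at most $9\beta\Delta|\cM|=A|\cM|/4$ conditions. The solutions $P$ form an $\Omega$-space of dimension at least $\frac{11}{16}A|\cM|$. A $K$-space of dimension $\ell$ projects injectively onto some $\ell$ coefficients. Hence the $K$-span of the solutions has dimension at least $\frac{11}{16}|\cM|$.

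\emph{Counting roots.} Take an extension as in Theorem~\ref{thm:count}, with reduced basis $G$. By \eqref{eq:onepoint}, all the $\lambda_a$ and $\lambda_a^0$ lie in an interval of length $\Gamma$. The matrix $G_0^{-1}G$ is polynomial. Since $G_0$ is reduced, its $(a,a')$ entry has degree at most $\lambda_{a'}-\lambda_a^0$. For each added point $x$, it equals $G_{x,e_x}$ times a polynomial matrix.

Suppose that $m'$ occurs in $P^{G_0^{-1}G}$. The numbers $c$ at the added points sum to $\sum_a(\lambda_a-\lambda_a^0)$. So the coefficient of $m'$ has at least $D\sum_a(\lambda_a-\lambda_a^0)-s\Delta$ roots, counted with multiplicity. Its degree is less than $A+\sum_a\lambda_a\deg_am'-\sum_a\lambda_a^0\deg_am$, for some balanced $m$ of the same total degree as $m'$. Comparing the two bounds gives
\[
\sum_a(\deg_am'-D)\lambda_a\ge\sum_a(\deg_am-D)\lambda_a^0-A-s\Delta .
\]
As the total degrees agree, we may subtract $\lambda_1$ from every $\lambda_a$ and $\lambda_a^0$. Thus
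\begin{equation}\label{eq:support}
\sum_a(\deg_am'-D)(\lambda_a-\lambda_1)\ge-(A+s\Delta+5\beta\Gamma).
\end{equation}
The $K$-span of the polynomials $P^{G_0^{-1}}$ and the $K$-span of the good monomials both have dimension at least $\frac{11}{16}|\cM|$. Let $Q\ne0$ lie in both. For every extension, all monomials of $Q^G$ satisfy \eqref{eq:support}.

\emph{Isolating the gap.} By Gaussian elimination, there is an invertible upper triangular $G_1$ such that $G'=GG_1$ is a permutation matrix times a lower triangular matrix. For a monomial $m'$ of $Q^{G'}$, put $x_i=\sum_{a>i}(\deg_am'-D)$. The left side of \eqref{eq:support} equals $\sum_{i<N}(\lambda_{i+1}-\lambda_i)x_i$.

An upper triangular substitution can only increase each $x_i$, so \eqref{eq:support} still holds for $Q^{G'}$. A permutation preserves balanced monomials, and a lower triangular substitution can only decrease each $x_i$, so $x_i\le5\beta$ for all $i$. Since $\lambda_{r+1}-\lambda_r\ge g$, we conclude that
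\[
x_r\ge5\beta-E,\qquad\text{where }E=5\beta+(A+s\Delta+10\beta\Gamma)/g .
\]
So $Q^{G'}$ has multiplicity at least $(N-r)D+5\beta-E$ wherever the last $N-r$ entries of $Y$ vanish. The first $r$ columns of $G'$ span $U_r$, which gives the claim about $Q$. Finally, using $g\le L\Delta$ and $u\ln(\ee/u)=O(\sqrt u)$, we get $E=O(L^2b\sqrt u\,|T|/g)=O(L^2\tau^2bH)$.
\end{proof}

High multiplicity forces low dimension. The argument is the one behind the multiplicity Schwartz-Zippel lemma \cite{DKSS}.

\begin{lemma}\label{lem:dimension}
For some $\delta=O(L^3\tau)$, the set $\cU$ can be split into at most $W^{L^2d}$ parts with the following property. For each part there is $d'\in[d]$ such that the matrices $\Phi_U(X+Z)\bmod Z^{d'}$ lie on a variety of dimension at most $\delta d'$ and degree at most $W^{L^2d}$.
\end{lemma}
\begin{proof}
As $K$ is infinite, there is a basis $v_1,\dots,v_r$ of $(K[Z]/Z^d)^r$ with $Q(v_l,\cdot)\ne0$ for all $l$. Fix $l$ and let $P=Q(v_l,\cdot)$. The points where $P$ has multiplicity at least $(N-r)D+5\beta-E$ form a closed set whose components have total degree at most $W^{Nd}$. Let $y$ be a generic point of a component $V_l$.

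List the variables of $P$ as $Y_1,Y_2,\dots$ in order of nondecreasing weight. Let $J_l$ be the set of $i$ for which $y_i$ is transcendental over $\overline K(y_1,\dots,y_{i-1})$. Let $\prod_iY_i^{m_i}$ be the lexicographically leading monomial of $P$, with the last variable most significant. Let $P_i$ be the coefficient of $\prod_{i'>i}Y_{i'}^{m_{i'}}$ in $P$, and let $\mu_i$ be its multiplicity at $y$. Then $\mu_0=0$.

Some Hasse derivative $\partial$ of order $\mu_{i-1}$ in the first $i-1$ variables has $\partial P_{i-1}(y)\ne0$. So $\partial P_i(y_1,\dots,y_{i-1},Y_i)$ has degree exactly $m_i$. It vanishes at $y_i$ to order at most $m_i$, and does not vanish there if $i\in J_l$. Hence $\mu_i\le\mu_{i-1}+m_i$ always, and $\mu_i\le\mu_{i-1}$ for $i\in J_l$. The multiplicity of $P$ at $y$ is thus at most $\sum_{i\notin J_l}m_i$.

The leading monomial is obtained from a good monomial by deleting the variables with $a\le r$. So $\sum_im_i\le(N-r)D+5\beta$, and therefore $\sum_{i\in J_l}m_i\le E$. Returning to the indices $(a,j)$, the definition of $\low$ gives
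\[
\sum_{(a,j)\in J_l}\frac1{j+1}\le12\tau NH+\frac{E+Nd}{\tau b}=O(L^2\tau H).
\]

Split $\cU$ according to a choice of components $V_l$ containing $\Phi_U(X+Z)v_l$, for $l\in[r]$. The reduction of $V_1\times\dots\times V_r$ modulo $Z^i$ has dimension $n_i=\sum_l|\{(a,j)\in J_l:j<i\}|$. We have shown that $\sum_{i=1}^d(n_i-n_{i-1})/i\le\delta H$ with $\delta=O(L^3\tau)$. If $n_i>\delta i$ for all $i\in[d]$, summation by parts would make this sum exceed $\delta H$. So $n_{d'}\le\delta d'$ for some $d'$. Finally, $\Phi_U(X+Z)\bmod Z^{d'}$ is a linear function of its products with the $v_l$ modulo $Z^{d'}$.
\end{proof}

\subsection{From Low Dimension to Few Pole Sets}

The next lemma expresses high derivatives through low ones and counts monomials, as is done in large characteristic in \cite{HKS,YZ}. It ends with the zero-pattern argument of R\'onyai, Babai and Ganapathy \cite{RBG}. Its parameters are independent of those above.

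\begin{lemma}\label{lem:poles}
Let $V\subseteq\overline K^d$ be a variety of degree at most $\Xi$ and dimension at most $\delta d$, where $0<\delta<1$. Let $h\ge1$ be an integer and let $T_0\subseteq\Omega$ have size at most $h$. Consider the functions $\phi\in K$ with numerator and denominator of degree at most $h$ and with $(\phi^{(0)},\dots,\phi^{(d-1)})\in V$. The number of different sets of poles that they have in $T_0$ is at most
\[
\exp\big(6\sqrt\delta\,h+O(d^2+d\ln(\Xi h))\big).
\]
\end{lemma}
\begin{proof}
Write $a_i=\phi^{(i)}$ and $a=(a_0,\dots,a_{d-1})$.

\emph{Equations with independent gradients.} For each set of $\lfloor\delta d\rfloor+1$ coordinates, some nonzero polynomial $P$ in those coordinates, of degree at most $\Xi$, vanishes on $V$. Expanding its coefficients in a basis of $\overline K$ over $K$, we get such a polynomial over $K$ that vanishes on $V\cap K^d$.

Define a successor of a nonconstant $P$ as follows. If some partial derivative is a nonzero polynomial, take it. Otherwise the characteristic is $p>0$ and $P=\sum_{i<p}X^iP_i^p$ for polynomials $P_i$ over $K$, and we take a nonzero $P_i$. In both cases, if $P$ and its gradient vanish at $a$, then so does the successor. In the second case this is because $1,X,\dots,X^{p-1}$ are linearly independent over $K^p$. The chain of successors reaches a nonzero constant within $\Xi$ steps. So one of its members vanishes at $a$ with nonzero gradient.

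All the chains together contain at most $2^d\Xi$ nonconstant polynomials. Consider those that vanish at $a$, and the span of their gradients at $a$. Let $\Sigma$ be the set of positions that occur as the last nonzero coordinate of a vector in this span. No nonzero vector of the span is supported outside $\Sigma$, so $|\Sigma|\ge d-\delta d$. Choose $|\Sigma|$ of the polynomials whose gradients form a basis. Split the functions $\phi$ into classes according to $\Sigma$, these polynomials, and the degree $\ell$ of the reduced denominator. There are $\exp(O(d^2+d\ln(\Xi h)))$ classes. Fix one.

Let $J$ be the Jacobian determinant of the chosen polynomials with respect to the coordinates in $\Sigma$. Multiplying by the adjugate of this Jacobian matrix gives polynomials $F_s$ of degree at most $d\Xi$, for $s\in\Sigma$. Throughout the class they satisfy
\begin{equation}\label{eq:system}
F_s(a)=0,\qquad\partial_sF_s(a)=J(a)\ne0,\qquad\partial_jF_s(a)=0\quad\text{for }j>s .
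\end{equation}

\emph{Eliminating most derivatives.} Call $a_i$ \emph{high} if $i\ge3d$, and give it cost $i-2d$. Give each of $a_0,\dots,a_{3d-1}$ and $1/J(a)$ cost $1/(d\Xi+1)$. Costs add under multiplication. We claim that if $i\ge3d$ and $\binom is\ne0$ in $\Omega$ for some $s\in\Sigma$, then on the class $a_i$ equals a fixed polynomial over $K$ in $1/J(a),a_0,\dots,a_{i-1}$ of cost at most $i-2d$.

Substitute $X+Z$ for $X$ in the identity $F_s(a)=0$, using $a_j(X+Z)=\sum_l\binom lja_lZ^{l-j}$. Take the coefficient of $Z^{i-s}$. In a term with at least two high factors $a_l$, their indices satisfy $\sum(l-d+1)\le i$. So these factors have total cost at most $i-2d-2$, and all have $l<i$.

Now collect the terms whose only high factor is a given $a_l$ with $l\ge i$. Its coefficient is
\[
\sum_{j<d}\binom lj\,[Z^{\,i-s-l+j}]\ \big(\partial_jF_s(a)\big)(X+Z),
\]
since high variables do not affect powers of $Z$ below $Z^d$. The summands with $j>s$ vanish by \eqref{eq:system}. The others have a negative exponent unless $j=s$ and $l=i$. So these terms contribute exactly $\binom isJ(a)a_i$. In every other term the high factors cost at most $i-2d-1$, and there are at most $d\Xi$ further factors. Dividing by $\binom isJ(a)$ proves the claim.

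Call the remaining high variables \emph{free}. For any $d$ consecutive values of $i$, the matrix $\big(\binom is\big)_{i,\,0\le s<d}$ has determinant $1$. Rows of free variables vanish on $\Sigma$, so at most $\delta d$ of any $d$ consecutive high variables are free. With $\theta=\sqrt\delta/h$, the number of monomials of cost at most $4h^2$ in the free variables is therefore at most
\[
\ee^{4\theta h^2}\prod_{c\ge1}(1-\ee^{-\theta cd})^{-\delta d}\le\exp\Big(4\theta h^2+\frac{\pi^2\delta}{6\theta}\Big)\le\ee^{6\sqrt\delta h}.
\]
The $3d+1$ variables of small cost contribute a factor $\exp(O(d\ln(2d\Xi h)))$. The product bounds the dimension over $K$ of the space of functions on the class given by polynomials of cost at most $4h^2$.

\emph{Hankel determinants.} For $A\subseteq T_0$ write $(\Lambda_{T_0\setminus A}\phi)(X+Z)=\sum_ic_iZ^i$, and put
\[
\mathcal H_A(\phi)=\det(c_{2h+1+i+j})_{0\le i,j<\ell}.
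\]
Each entry is a fixed linear combination of $a_0,\dots,a_{4h}$, so $\mathcal H_A$ has cost at most $4h^2$. By partial fractions, the shortest linear recurrence for $(c_i)_{i>2h}$ has order equal to the degree of the reduced denominator of $\Lambda_{T_0\setminus A}\phi$. This order is at most $\ell$, and by Kronecker's criterion $\mathcal H_A(\phi)\ne0$ exactly when it equals $\ell$. In other words, $\mathcal H_A(\phi)\ne0$ exactly when all poles of $\phi$ in $T_0$ lie in $A$.

Pick one function $\phi_A$ for each pole set $A$ that occurs in the class. When the sets are ordered by size, the matrix $(\mathcal H_A(\phi_{A'}))$ is triangular with nonzero diagonal. So the corresponding $\mathcal H_A$ are linearly independent on the class, and the dimension bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The set $\cU$ is finite and $\Omega$ is infinite. So there is a fixed $\Omega$-linear combination of maximal minors that is nonzero at every $x\in T$, for the basis matrix of every $U\in\cU$. Divide it by $\Det_B$ to get $\phi_U\in K$. This function has a pole of order exactly $\ord_x\Det_B$ at each $x\in T$. It is also a fixed polynomial of degree at most $r$ in the entries of $\Phi_U$.

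Fix $j\in[r]$ and consider the sets $\{x\in T:o_x(U,B)\ge j\}$ for $U\in\cU$. Suppose that they shatter $T_0$, meaning that every subset of $T_0$ occurs as an intersection. Then $|T_0|\le h$, and every subset of $T_0$ is the pole set in $T_0$ of some $\Lambda_{T_0}^{j-1}\phi_U$. These functions have numerator and denominator of degree at most $Lh$. On each part from Lemma~\ref{lem:dimension}, their first $d'$ Hasse derivatives lie on a variety of dimension at most $\delta d'$ and degree at most $(LW)^{L^2d}$. We have $\delta<1$ when $C_2$ is large. Lemma~\ref{lem:poles} now gives
\[
|T_0|=O\big(L\sqrt\delta\,h+(Ld)^3\ln|T|\big).
\]

Let $\zeta'=L^3\Theta^{-1/4}$. The first term is $O(\zeta'u^{1/8}h)$. For the second, put $z=|T|/g\ge1/L$. Then $u\ge1/(Lz)$, $h\ge2^{-L-1}g/L$ and $d\le2\ee^{\Theta z}$. Since $g\ge\exp((L/\zeta)^{C_1}z)$, the second term is also $O(\zeta'u^{1/8}h)$ once $C_1$ is large compared with $C_2$.

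So our family of sets has VC dimension at most $v=C_3\zeta'u^{1/8}h\le|T|$, for an absolute constant $C_3\ge1$. By the Sauer-Shelah lemma it has at most $(\ee|T|/v)^v$ members. Here $|T|/v\le2^{L+1}/(\zeta'u^{9/8})$. Taking all $j\in[r]$ together, the logarithm of the number of vectors $(o_x(U,B))_{x\in T}$ is at most
\[
O\Big(L\zeta'u^{1/8}h\,\big(L+\ln\tfrac1{\zeta'}+\ln\tfrac1u\big)\Big)=O\big(L^2\sqrt{\zeta'}\,h\big).
\]
This is at most $\zeta h$ for large $C_2$.
\end{proof}

\section{Applications to List Decoding: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\F$ be the field containing $T$. Let $z_1,\dots,z_n$ be indeterminates, which we call \emph{generic points}, and let $\Omega$ be the algebraic closure of $\F(z_1,\dots,z_n)$.

\subsection{Generic Points}

\begin{lemma}\label{lem:generic}
Suppose that a pattern has its points in $\F\cup\{z_1,\dots,z_n\}$ and that $\lambda_{r+1}-\lambda_r\ge2$. Then $U_r$ is defined over $\F(X)$. In particular, no generic point is special for $U_r$ or is a root of $\Det_B$ for a frame $B$ of $U_r$.
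\end{lemma}
\begin{proof}
Let $\cE'$ be the lattice of the pattern with $z_i$ deleted. By \eqref{eq:onepoint}, the span of the vectors of degree at most $\lambda_r$ in $\cE'$ contains $U_r$. It also lies in the span of the vectors of degree at most $\lambda_r+1$ in $\cE$, which is $U_r$. So $U_r$ is spanned by the solutions of a linear system that does not involve $z_i$. The entries of its reduced echelon basis are thus rational functions of $X$ and the other $z_j$. This holds for every $i$, so they lie in $\F(X)$. We may then take each $\Det_B$ in $\F[X]$.
\end{proof}

\begin{corollary}\label{cor:generic}
If all points of a uniform pattern are generic, then $\lambda_N-\lambda_1\le N-1$.
\end{corollary}
\begin{proof}
Suppose that $\lambda_{r+1}-\lambda_r\ge2$. Lemma~\ref{lem:generic}, equation \eqref{eq:degree} and Proposition~\ref{prop:rank} give $\lambda_1+\dots+\lambda_r\ge\sum_x\rk(e_x)\ge r\omega$. This is impossible, because the $\lambda_a$ are nondecreasing, are not all equal, and have average $\omega$.
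\end{proof}

\subsection{Random Points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma\ge\frac2{L+1}$, since smaller values give the same $\Psi$. We may also assume that $|T|\le(L+1)n$, by first conditioning on a random subset of that size which contains $S$. Put $g=\eps n/L$ and $\zeta=\eta^2/(6L^2)$.

\emph{The random event.} Consider all choices of $t,r,B,\Delta$, of $h\ge\eps n/L^2$, and of a multiset of $n-\Delta$ edges, placed in a fixed order on $z_1,\dots,z_{n-\Delta}$ as a base pattern. Keep the choices that satisfy the hypotheses of Theorem~\ref{thm:count}. The hypothesis on $\ln g$ always holds, by our bound on $n$. There are at most $n^{2^{O(L)}}$ choices.

For each choice and each $U\in\cU$, the numbers $o_x(U,B)$ lie in $[0,L-1]$. Their sum over $S$ has expectation at most $\mu=\gamma h/(1+\eta)$, and $\mu\ge h/(L+1)$. By the Chernoff bound for sampling without replacement \cite{Hoe}, the inequality
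\begin{equation}\label{eq:event}
\sum_{x\in S}o_x(U,B)\le\gamma h
\end{equation}
fails with probability at most $\exp(-\eta^2h/(3L^2))=\exp(-2\zeta h)$. By Theorem~\ref{thm:count}, the probability that it fails for some choice and some $U$ is at most $n^{2^{O(L)}}\exp(-\zeta\eps n/L^2)\le\exp(-(\eta/L)^C\eps n)$. Assume from now on that it never fails.

\emph{A minimal bad pattern.} Suppose that $L+1$ distinct codewords have total distance at most $L(1-\sigma)n$ from some word. Their pattern has $w([L+1])\ge L\sigma n$. Restrict to a sublist whose pattern is uniform of density $\omega\ge\sigma n$. Put $\kappa=n\Psi(\omega/n)$, so that $k+\eps n\le\kappa\le\omega$. The sublist gives a nonzero lattice vector of degree less than $k$, so $\lambda_1<\kappa-\eps n$. As $\sum_a\lambda_a=N\omega$, we have $N\ge2$.

For $S_1\subseteq S$, form a new pattern by moving the edges at the points of $S\setminus S_1$ to distinct generic points. It is uniform of density $\omega$, and by symmetry its degrees do not depend on which generic points are used. Put
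\[
F(r)=r\kappa-gr(N-r)-(\lambda_1+\dots+\lambda_r).
\]
Call $S_1$ \emph{bad} if $F(r)\ge0$ for some $1\le r<N$. The set $S$ is bad, with $r=1$. Let $S_1$ be a minimal bad set, and let $\Delta=|S_1|$. Place the moved edges on $z_1,\dots,z_{n-\Delta}$ in the fixed order.

Since $F(0)=0$ and $F(N)\le0$, the maximum of $F$ is attained at some $1\le r<N$. There we have
\[
\lambda_{r+1}-\lambda_r-2g=2F(r)-F(r-1)-F(r+1)\ge0 .
\]
Let $U=U_r$ and $h=h(U)$. Lemma~\ref{lem:generic} applies to $U$, and \eqref{eq:degree} gives
\begin{equation}\label{eq:bad}
h+\sum_x\rk_x(e_x)\le r\kappa-g .
\end{equation}
Combining this with Proposition~\ref{prop:rank}, we find a frame $B$ with
\begin{equation}\label{eq:many}
\sum_{x\in S_1}o_x(U,B)\ge\gamma(h+g).
\end{equation}

This contradicts \eqref{eq:event}, provided that our parameters are among the choices considered above. We check this now.
\begin{itemize}
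\item The left side of \eqref{eq:many} is at most $h$, so $h\ge\gamma g\ge\eps n/L^2$. By \eqref{eq:bad}, $h\le Ln$.
\item Generic points are not special, so $\sum_x\rk_x(e_x)\ge r\omega-r\Delta$. By \eqref{eq:bad}, $g\le r\Delta\le L\Delta$.
\item Every point of $S_1$ is special for $U$. Otherwise, moving it to a generic point would leave $\deg(U\cap\cE)$ unchanged, and by \eqref{eq:degree} a smaller set would be bad. Hence $\Delta\le2^{L+1}h$.
\item Adding $\Delta$ generic points to the base pattern gives the pattern of Corollary~\ref{cor:generic}. By \eqref{eq:onepoint}, $\lambda_N^0-\lambda_1^0\le N-1+\Delta\le L\Delta$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
We may assume that $R+\eps\le1$. Let $a_0=1-\sqrt{1-\gamma}$, so that $2a_0-a_0^2=\gamma$. For $0\le a\le a_0$, consider the line $\ell_a(\sigma)=(2a\sigma-a^2)/\gamma$. It lies below $\sigma^2/\gamma$. It also lies below $\sigma$ on $[0,1]$, since $\ell_a(0)\le0$ and $\ell_a(1)\le1$. As $\frac s{L+1}\ge\frac{s-1}L$, we get $\Psi_{L,\gamma}\ge\ell_a$.

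Take $\sigma=1-\rho_\gamma(R+\eps)$ and $a=\min\{a_0,\sigma\}$. Then $\ell_a(\sigma)=R+\eps$. With $\eta=\eps/2$,
\[
\Psi_{L,(1+\eta)\gamma}(\sigma)\ge\frac{\Psi_{L,\gamma}(\sigma)}{1+\eta}\ge R+\frac\eps2 .
\]
Now apply Theorem~\ref{thm:main} with $(1+\eta)\gamma$ and $\eps/2$ in place of $\gamma$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
If $n\ge2^{(L/\eta)^C/\eps}$, apply Theorem~\ref{thm:main} with $\gamma=\frac2{L+1}$ and $\sigma=R+\eps$. Otherwise $q\ge n+k2^{10L/\eps}$. Under this condition, Theorem 1.1 of \cite{AGGLZ} gives the same conclusion with probability at least $1-2^{-Ln}$.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Proof of Theorem~\ref{thm:optimal}}

We show that any pattern with a low-degree solution on a random set also has one on every other set. Whether a lattice has a nonzero vector of degree below a given bound is a linear question, so the answer is the same over $\F_q$ and over $\Omega=\overline{\F}_q$.

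\begin{proposition}\label{prop:transfer}
In the setting of Theorem~\ref{thm:optimal}, the following holds with probability $1-\exp(-\Omega_{L,\eps}(n))$. For every pattern on $S$ with $t\le L+1$, and every $S'\subseteq\F_q$ of size $n$, there is a bijection $\pi:S\to S'$ such that moving the edges along $\pi$ increases $\lambda_1$ by at most $\eps n$.
\end{proposition}
\begin{proof}
Let $g=\eps n/(2L)$. Let $r$ be the first index with $\lambda_{r+1}-\lambda_r\ge g$, or $r=N$ if there is none. Then $U=U_r$ has $\deg(U\cap\cE)\le r(\lambda_1+\eps n/2)$ and $h(U)\le Ln$. By \eqref{eq:degree}, it suffices to find $\pi$ with $\rk_{\pi(x)}(e_x)\le\rk_x(e_x)$ for all but $\eps n/2$ points $x$. If $r=N$, any bijection works. Assume that $r<N$, and color each $x\in\F_q$ by the function $\rk_x(\cdot)$. There are $O_L(1)$ colors.

Let $M=\lceil2^{L+3}L/\eps\rceil$. Sample $S$ inside a random set $T\subseteq\F_q$ of size $\min\{q,Mn\}$, and fix $T$. The coloring of $T$ is determined by the frames of $U$ and their roots in $T$. Apply Theorem~\ref{thm:count} with the empty base pattern, $\Delta=n$, $h=Ln$ and arbitrarily small $\zeta$. It shows that only $\exp(o(n))$ colorings of $T$ arise, over all $S\subseteq T$ and all patterns. By Hoeffding's inequality, with the stated probability, each of them has color distributions on $S$ and on $T$ within $\eps/4$ in total variation.

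If $|T|=Mn$, at most an $\eps/4$ fraction of $T$ is special for $U$. So at most $\eps n/2$ points of $S$ are special, and any bijection works.

Otherwise $T=\F_q$. A random invertible affine map sends any two distinct points to a uniform pair of distinct points. So the number of points of each color in the image of $S'$ has variance at most $n$. Hence, for some such map, the color distribution on the image is within $O_L(n^{-1/2})\le\eps/4$ of that on $\F_q$. An affine change of variable preserves degrees, so we may replace $S'$ by this image. Then some bijection preserves the colors of all but $\eps n/2$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(a) Suppose that $\RS(S,k)$ fails the property. As before, some list of $t\le L+1$ codewords has a uniform pattern of density $\omega\ge\sigma n$. By Proposition~\ref{prop:transfer}, a rearrangement of this pattern on $S'$ is satisfied by polynomials of degree less than $k'$ that are not all equal. Group equal polynomials into classes $A_0,\dots,A_\ell$, where $1\le\ell\le L$. At each point, let $y$ be their common value on the edge, or the value of any one of them if the edge is empty. The $\ell+1$ distinct codewords have total agreement with $y$ at least
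\[
n+w([t])-\sum_iw(A_i)\ge n+\ell\omega .
\]
Their total distance from $y$ is thus at most $\ell(1-\sigma)n$, so $\RS(S',k')$ fails the property too.

(b) Suppose that $t=\lfloor L^{1/\eps}\rfloor+1$ codewords of $\RS(S,k)$ lie within distance $\rho n$ of a word. For $A\subseteq[t]$, let $z(A)$ be the number of points whose edge meets $A$. Choose a nonempty $A$ that maximizes $\eps n\log_L|A|-z(A)$. This quantity is positive for $A=[t]$, so $|A|\ge2$.

Apply Proposition~\ref{prop:transfer}, with $t-1$ in place of $L$, to the pattern restricted to $A$. We get polynomials $f_i$ for $i\in A$, of degree less than $k'$ and not all equal. Each agrees with a common word on $S'$ at the points whose edge contains $i$, and there are at least $(1-\rho)n\ge k'+\eps n$ of these.

If $\RS(S',k')$ is $(\rho,L)$-list decodable, some class $A'$ of equal polynomials has $|A'|\ge|A|/L$. By the choice of $A$, we have $z(A')\ge z(A)-\eps n$. So any $f_i$ outside this class agrees with the polynomial of the class in at least $k'$ points, a contradiction.
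\end{proof}

\subsection{Proof of Proposition~\ref{prop:tight}}

In both parts we place a structured list on a set $T_0$, and enlarge $T_0$ arbitrarily, inside a finite extension field, to a set $T$ with $|T_0|=(\theta+o(1))|T|$. All counts below hold up to $o(n)$ with probability $1-o(1)$, by Hoeffding's inequality.

(a) We use subspace polynomials, following Ben-Sasson, Kopparty and Radhakrishnan \cite{BKR}. Let $T_0=\F_{q_0^j}$ and $\theta=(1-R)\frac{2q_0-1}{2q_0-2}\le1$. For each $\F_{q_0}$-linear hyperplane $A\subseteq T_0$, we have $\Lambda_A=X^{q_0^{j-1}}-f_A$ with $\deg f_A\le q_0^{j-2}$. The polynomials $\Lambda_{S\setminus T_0}f_A$ are distinct, and their number is linear in $n$. Their degrees are at most
\[
\Big(1-\theta+\frac\theta{\gamma q_0^2}\Big)n=Rn .
\]
Each differs from $\Lambda_{S\setminus T_0}X^{q_0^{j-1}}$ only on $S\cap(T_0\setminus A)$. This set has size $\theta(1-\frac1{q_0})n=(1-\frac1{2q_0})(1-R)n=\rho_\gamma(R)n$.

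(b) For integers $s\ge2$ we have $s(s-1)\ge4s-6$, with equality at $s=2$. The line $\frac{4s-6}{\gamma L(L+1)}$ is at least $1$ at $s=L+1$. It follows that the graph of $\Psi$ is the polygon through the points with $s=1,2,L+1$. So there are $\theta>0$ and $\theta'\ge0$ with $\theta+\theta'\le1$ such that
\[
\sigma=\frac\theta L+\theta',\qquad R=\frac{2\theta}{\gamma L(L+1)}+\theta'.
\]
Choose $L+1$ linear polynomials $\ell_i$ over $\overline\F_p$ whose graphs cross in pairs at distinct nonzero abscissas. For $h$ coprime to $p$, the polynomials $\ell_i(X^h)$ meet in pairs on a set $T_0$ of size $\binom{L+1}2h$. Multiply all of them by $\Lambda_A$, where $A\subseteq S\setminus T_0$ has size $\theta'n$. The resulting polynomials have degree at most $Rn$. Some word agrees with all of them on $A$, with two of them at each point of $S\cap T_0$, and with one of them elsewhere. The total agreement is $(1+\theta+L\theta')n=(1+L\sigma)n$, so the total distance is at most $L(1-\sigma)n$.\qed

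\end{document}
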